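# Optimal bias bounds for asymptotically exact data augmentation with Lipschitz potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotically exact data augmentation (AXDA) replaces a density $\pi\propto e^{-f}$ on $\mathbb R^d$ by a smoothed density $\pi_\rho$. For an $L$-Lipschitz potential and Gaussian smoothing, Vono, Dobigeon and Chainais bounded the total variation bias by a quantity of order $L\rho\sqrt d$. We prove that every event $A$ satisfies
$$|\Phi^{-1}(\pi_\rho(A))-\Phi^{-1}(\pi(A))|\le L\rho/2,$$
where $\Phi$ is the standard normal distribution function. For every $L$ and $\rho$, the right-hand side is the exact worst case over dimensions, potentials and events. This gives dimension-free bounds on all Rényi divergences of finite order and on the coverage of credibility regions. It also determines the worst-case total variation bias to within 10%. For an arbitrary kernel, and for multiple Gaussian splitting with arbitrary tolerances, we determine the worst-case total variation bias in each dimension up to universal constants.

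## 1 Introduction

Auxiliary variables are a classical way of simplifying posterior simulation, but an exact augmentation has to be found anew for each model. The splitting schemes of Vono et al. (2019) and Rendell et al. (2021) avoid this search by accepting a bias, controlled by a tolerance $\rho$. Vono, Dobigeon and Chainais (2021), hereafter VDC, gathered such schemes under the name AXDA and bounded their bias. Their main theorem concerns $L$-Lipschitz potentials and is informative when $\rho\lesssim 1/(L\sqrt d)$. Since a small tolerance slows down the associated Gibbs sampler, it matters how large $\rho$ can really be.

This paper answers that question under the same Lipschitz assumption. Our main result is that $\pi$ and $\pi_\rho$ are at least as hard to distinguish as $\mathcal N(0,1)$ and $\mathcal N(L\rho/2,1)$, and that no smaller shift has this property in all dimensions.

Section 2 sets up the model and Section 3 reviews the available bounds. Section 4 states the results for general kernels, Gaussian smoothing, multiple splitting and credibility regions. Section 5 evaluates them numerically. All proofs are in the appendix.

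## 2 Model and measures of bias

### 2.1 Model

Let $\mathcal P_d(L)$ be the set of probability densities $\pi\propto e^{-f}$ on $\mathbb R^d$ such that $f$ is $L$-Lipschitz for the Euclidean norm $|\cdot|$. Neither convexity nor differentiability is assumed. Given a probability density $K$ and $\rho>0$, the AXDA marginal is
$$\pi_\rho(\theta)=\int\pi(z)\,\rho^{-d}K\big((\theta-z)/\rho\big)\,dz .$$
Except in Section 4.1, $K$ is the standard Gaussian density. By scaling, the worst-case bias depends on $L$ and $\rho$ only through
$$\lambda=L\rho>0 .$$

Throughout, $G$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$, and $\bar\Phi=1-\Phi$. The letter $Z$ denotes a standard Gaussian vector, and $P_tu(x)=\mathbb E\,u(x+\sqrt t Z)$. In the expression $2\pi$, the symbol $\pi$ is the usual constant.

### 2.2 Measures of bias

We use $\|\nu'-\nu\|_{\rm TV}=\sup_A|\nu'(A)-\nu(A)|$ and the Rényi divergences
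$$R_q(\nu'\|\nu)=\frac1{q-1}\log\int(d\nu'/d\nu)^q\,d\nu ,$$
with $R_1$ the Kullback–Leibler divergence. We also use a distance that controls rare events.

**Definition 1.** The *probit distance* between two equivalent probability measures is
$$\mathsf d(\nu,\nu')=\sup_{A:\,0<\nu(A)<1}\big|\Phi^{-1}(\nu'(A))-\Phi^{-1}(\nu(A))\big| .$$

For densities, $\mathsf d\le\mu$ is the relation that defines $\mu$-Gaussian differential privacy (Dong et al., 2022).

## 3 Revisiting existing bounds

Theorem 1 of VDC, stated there with parabolic cylinder functions, reads
$$\|\pi_\rho-\pi\|_{\rm TV}\le1-\Delta_d,\qquad \Delta_d=\frac{\mathbb E e^{-\lambda|Z|}}{\mathbb E e^{\lambda|Z|}} .\tag{1}$$
For large $d$ and small $\lambda\sqrt d$, this is about $2\lambda\sqrt d$. Their Corollary 3 treats a product of separately smoothed factors, with a bound of order $\sqrt d\sum_jL_j\rho_j$. Vono, Paulin and Doucet (2022, Proposition 5) allow linear operators inside the Lipschitz factors, with the same square-root dependence on the dimensions.

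Other results use different assumptions. Plassier et al. (2021) bound the Wasserstein bias for smooth, strongly convex factors. Chewi and Wibisono (2026, Lemma 6) bound $R_q(\pi_\rho\|\pi)$ linearly in $d$ for convex potentials with a Lipschitz gradient.

For a single Gaussian smoothing, a dimension-free total variation bound already follows from the classical estimate of $\|P_tu-u\|_1$ by $\sqrt t\,\|\nabla u\|_1$ (see Ledoux, 1994):
$$\|\pi_\rho-\pi\|_{\rm TV}\le\frac\rho2\,\mathbb E\int|Z\cdot\nabla\pi|\le\frac{\lambda}{\sqrt{2\pi}} .\tag{2}$$
We therefore compare our results with both (1) and (2). The bound (2) is void for large $\lambda$, gives no relative control of small probabilities, and does not cover multiple splitting.

## 4 Theoretical guarantees

### 4.1 Results for general kernels

The worst-case bias of any kernel can be read from its characteristic function $\hat K$. No moment or symmetry assumption is needed.

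**Proposition 1.** *For every $d$, $K$ and $\lambda$,*
$$\frac{\beta}{4}\le\sup_{\pi\in\mathcal P_d(L)}\|\pi_\rho-\pi\|_{\rm TV}\le\sqrt5\,\beta,\qquad\text{where}\quad\beta=\sup_{\omega\in\mathbb R^d}\frac{\lambda\,|1-\hat K(\omega)|}{\sqrt{\lambda^2+|\omega|^2}} .$$

This settles the product forms of all seven kernels listed by VDC.

- The Gaussian, Laplace, uniform, triangular and Epanechnikov kernels have a finite coordinate variance $v^2$. Hence $|1-\hat K(\omega)|\le\min\{2,v|\omega|\}$. Testing $\omega=(1,0,\dots,0)$ shows that the worst-case bias has order $\min\{1,\lambda\}$ in every dimension.
- The Cauchy and Dirichlet kernels have $\hat K(\omega)=\prod_ie^{-|\omega_i|}$ and $\hat K(\omega)=\prod_i(1-|\omega_i|/2)_+$. Hence $|1-\hat K(\omega)|\le\min\{1,\sqrt d\,|\omega|\}$. Testing $\omega=(1/d,\dots,1/d)$ shows that the order is $\min\{1,\lambda\sqrt d\}$.

### 4.2 A sharp non-asymptotic analysis for Gaussian smoothing

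#### 4.2.1 Comparison with a Gaussian shift

**Theorem 1.** *Let $\pi\in\mathcal P_d(L)$ and $\mu=\lambda/2$. For every convex function $\phi$ on $(0,\infty)$,*
$$\int\phi(\pi_\rho/\pi)\,\pi\le\mathbb E\,\phi\big(e^{\mu G-\mu^2/2}\big).\tag{3}$$
*Consequently,*
$$\mathsf d(\pi,\pi_\rho)\le\lambda/2 .\tag{4}$$

**Corollary 1.** *For every $\pi\in\mathcal P_d(L)$ and $q>0$,*
$$\|\pi_\rho-\pi\|_{\rm TV}\le2\Phi(\lambda/4)-1,\qquad\max\{R_q(\pi_\rho\|\pi),R_q(\pi\|\pi_\rho)\}\le q\lambda^2/8 .\tag{5}$$

Since $\Delta_d\le\Delta_1=\Phi(-\lambda)/\Phi(\lambda)$, the bound (1) is at least $2\Phi(\lambda)-1$. Thus (5) improves on it for all $d$ and $\lambda$, including $d=1$. The total variation bound in (5) is also less than half of (2).

#### 4.2.2 Optimality

Let $c_\star=\max_{k>0}(1-e^{-k^2/2})/k=0.4512\ldots$

**Theorem 2.** *Let all suprema run over $d\ge1$ and $\pi\in\mathcal P_d(L)$.*

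*(i) For every $\lambda>0$,*
$$\sup\mathsf d(\pi,\pi_\rho)=\lambda/2 .$$

*(ii) For every $\lambda>0$,*
$$\sup\|\pi_\rho-\pi\|_{\rm TV}\ge\max\Big\{2\Phi(c_\star\lambda/2)-1,\ 1-\tfrac32e^{-\lambda^2/32}\Big\}.$$

*(iii) For every fixed $q\ge1$,*
$$\sup R_q(\pi_\rho\|\pi)\sim\begin{cases}q\,c_\star^2\lambda^2/2&\text{as }\lambda\to0,\\ q\lambda^2/8&\text{as }\lambda\to\infty.\end{cases}$$

By (i), the shift $\lambda/2$ in Theorem 1 cannot be reduced for any value of $\lambda$. By (ii) and the concavity of $\Phi$ on $[0,\infty)$, the worst-case total variation bias is always at least $2c_\star>0.9$ times the bound in (5). As $\lambda\to\infty$, it equals $1-e^{-(1+o(1))\lambda^2/32}$. In particular, neither of the constants $1/4$ and $1/8$ in (5) can be lowered.

**Remark 1.** VDC also apply (1) to a likelihood $\pi(y|\theta)$, taking the distance in $y$ at a fixed $\theta$. Our results concern densities in $\theta$, and this restriction is necessary. For binary $y$ with $\pi(1|\theta)=1/(1+e^{-L|\theta|})$, both log-probabilities are $L$-Lipschitz. The bias at $\theta=0$ is $\frac12\mathbb E\tanh(\lambda|Z|/2)$, which has order $\min\{1,\lambda\sqrt d\}$.

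#### 4.2.3 Multiple splitting

Let $f=\sum_{j=1}^Jf_j$, where $f_j$ is $L_j$-Lipschitz and $e^{-f}$ is integrable. Put $L=\sum_jL_j$. Smoothing each factor with its own tolerance $\rho_j\ge0$ gives
$$\pi_{\boldsymbol\rho}\propto\prod_{j=1}^JP_{\rho_j^2}(e^{-f_j}).$$
A factor with $\rho_j=0$ is left unsplit. Define
$$\sigma=\frac12\Big(\sum_{i,j}L_iL_j\min\{\rho_i,\rho_j\}^2\Big)^{1/2},\qquad\eta=\sum_jL_j\rho_j\min\{L\rho_j/2,\sqrt d\}.$$

**Theorem 3.** *With $\delta=\sigma^2+\eta$,*
$$\mathsf d(\pi,\pi_{\boldsymbol\rho})\le\sigma+4\min\{\delta,\sqrt\delta\}.\tag{6}$$
*Moreover, there is a universal $c>0$ such that, for all $d$, $J$, $(L_j)$ and $(\rho_j)$,*
$$c\min\{1,\sigma+\eta\}\le\sup_{f_1,\dots,f_J}\|\pi_{\boldsymbol\rho}-\pi\|_{\rm TV}\le2\min\{1,\sigma+\eta\}.\tag{7}$$

**Corollary 2.** *If $\rho_j=\rho$ for all $j$ and $\lambda=L\rho$, then*
$$\frac\lambda2-\frac32\lambda^2\le\sup_{d,f_1,\dots,f_J}\mathsf d(\pi,\pi_{\boldsymbol\rho})\le\frac\lambda2+\min\Big\{3\lambda^2,\frac72\lambda\Big\}.$$

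With a common tolerance, the factor $\sqrt d$ in Corollary 3 of VDC therefore disappears, and the leading constant is again exactly $1/2$. With unequal tolerances, (7) shows when the dimension matters. The $j$th term of $\eta$ reaches the order $L_j\rho_j\sqrt d$ only when $L\rho_j\gtrsim\sqrt d$, for instance when another factor is very steep and is left unsplit.

#### 4.2.4 Bounds on credibility regions

Let $\mathcal C$ be any region with $\pi_\rho(\mathcal C)=1-\alpha$. By (4),
$$\Phi\big(\Phi^{-1}(1-\alpha)-\lambda/2\big)\le\pi(\mathcal C)\le\Phi\big(\Phi^{-1}(1-\alpha)+\lambda/2\big).\tag{8}$$
To guarantee coverage $1-\alpha$ under $\pi$, it is thus enough to use the nominal level $\Phi(\Phi^{-1}(1-\alpha)+\lambda/2)$ under $\pi_\rho$. Under multiple splitting, $\lambda/2$ is replaced by the right-hand side of (6).

## 5 Numerical illustration

The table gives the guaranteed $\pi$-probability of a 95% credibility region of $\pi_\rho$, rounded down. Proposition 5 of VDC guarantees $0.95/\mathbb Ee^{\lambda|Z|}$. The last column encloses the worst-case total variation bias over all dimensions, using Corollary 1 and Theorem 2.

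| $\lambda$ | VDC, $d=1$ | VDC, $d=10^4$ | (8), any $d$ | worst-case total variation |
|---|---|---|---|---|
| 0.01 | 0.942 | 0.349 | 0.949 | $[0.0018,\,0.0020]$ |
| 0.1 | 0.875 | 0.000 | 0.944 | $[0.018,\,0.020]$ |
| 1 | 0.342 | 0.000 | 0.873 | $[0.178,\,0.198]$ |

For comparison, (1) equals about $0.86$ when $\lambda=0.01$ and $d=10^4$.

## 6 Conclusion

For Lipschitz potentials, the worst-case bias of Gaussian AXDA over all dimensions is exactly $L\rho/2$ on the probit scale. The worst-case total variation bias is determined up to universal constants for every kernel and every choice of Gaussian splitting tolerances. We have not found its exact value for one Gaussian smoothing at fixed $\lambda$, where a gap of less than 10% remains. Bregman kernels and splitting through linear operators are not treated.

## Appendix: Proofs

### A.1 Preliminaries

Write $U\preceq V$ if $\mathbb E\phi(U)\le\mathbb E\phi(V)$ for all convex $\phi$. By Jensen's inequality, this relation is preserved when $U$ is replaced by a conditional expectation of $U$. The next lemma is standard; comparisons of this type go back to Hajek (1985).

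**Lemma 1.** *(a) Let $M$ be a continuous martingale with $M_0=0$ and $\langle M\rangle_T\le\mu^2$. Then $M_T\preceq\mu G$ and $e^{M_T-\langle M\rangle_T/2}\preceq e^{\mu G-\mu^2/2}$.*

*(b) If $U\preceq\psi(G)$ with $\psi$ nondecreasing, and $\mathbb P(A)=\Phi(z)$, then $\mathbb E[U1_A]\le\mathbb E[\psi(G)1_{G>-z}]$.*

*Proof.* (a) By the Dambis–Dubins–Schwarz theorem, $M_T=B_\tau$ for a Brownian motion $B$ on an enlarged space and the stopping time $\tau=\langle M\rangle_T\le\mu^2$. By optional stopping, the two variables are conditional expectations of $B_{\mu^2}$ and of $e^{B_{\mu^2}-\mu^2/2}$.

(b) Take expectations in $U1_A\le(U-y)_++y1_A$ with $y=\psi(-z)$. ∎

We use four further facts.

*Concentration.* If $u$ is $\ell$-Lipschitz, Jensen's inequality and the Gaussian concentration inequality give
$$-P_tu\le\log P_t(e^{-u})\le-P_tu+\ell^2t/2 .\tag{9}$$

*Regularization.* If $u$ is $\ell$-Lipschitz, so is $P_\epsilon u$. The latter has bounded derivatives of all positive orders and tends to $u$ uniformly as $\epsilon\to0$. Regularizing the potentials in this way multiplies $\pi$, $\pi_\rho$ and $\pi_{\boldsymbol\rho}$ by functions that tend uniformly to 1. It therefore suffices to prove (3) and (6) for such smooth potentials. For (3), subtract an affine function to make $\phi\ge0$ and apply Fatou's lemma.

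*Langevin diffusion.* For a smooth potential $f$ as above, the solution of
$$dX_t=-\tfrac12\nabla f(X_t)\,dt+dB_t,\qquad X_0\sim\pi,\tag{10}$$
is stationary and reversible.

*Periodic potentials.* Let $v$ be continuous and $T\mathbb Z^d$-periodic, and let $X$ have density proportional to $e^{-v(x)-\epsilon|x|}$. As $\epsilon\to0$, the law of $X$ modulo $T\mathbb Z^d$ converges in total variation to the law with density proportional to $e^{-v}$ on the torus. Indeed, $\log\sum_{n\in\mathbb Z^d}e^{-\epsilon|x+Tn|}$ is periodic and $\epsilon$-Lipschitz in $x$.

### A.2 Proof of Proposition 1

By scaling, take $\rho=1$ and $L=\lambda$. The function $g=\sqrt\pi$ satisfies $\|g\|_2=1$ and $\|\nabla g\|_2\le\lambda/2$. Plancherel's identity gives
$$\|g-K*g\|_2^2\le\beta^2\big(\|g\|_2^2+\lambda^{-2}\|\nabla g\|_2^2\big)\le\tfrac54\beta^2 .$$
By Jensen's inequality, $\pi_\rho\ge(K*g)^2$. Therefore
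$$\|\pi_\rho-\pi\|_{\rm TV}=\int(\pi-\pi_\rho)_+\le2\int g\,(g-K*g)_+\le\sqrt5\,\beta .$$

For the lower bound, fix $\omega\ne0$ and $0<s<\lambda/\sqrt{\lambda^2+|\omega|^2}$. The Lipschitz constant of $\log(1+s\cos(\omega\cdot x))$ is $s|\omega|/\sqrt{1-s^2}<\lambda$. Hence
$$\pi\propto(1+s\cos(\omega\cdot x))\,e^{-\epsilon|x|}$$
belongs to $\mathcal P_d(\lambda)$ for small $\epsilon$. By the Riemann–Lebesgue lemma, $\hat\pi(\omega)\to s/2$ as $\epsilon\to0$. Since $2\|\pi_\rho-\pi\|_{\rm TV}\ge|\hat\pi(\omega)|\,|1-\hat K(\omega)|$, optimizing over $s$ and $\omega$ gives $\beta/4$. ∎

### A.3 Proof of Theorem 1 and Corollary 1

The idea is that (10) preserves $\pi$, while the same equation without its drift carries $\pi$ to $\pi_\rho$. Comparing diffusions by Girsanov's theorem is a standard tool in sampling and privacy (Dalalyan, 2017; Bertazzi et al., 2025).

Let $X$ solve (10) under $\mathbb P$, and set
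$$T=\rho^2,\qquad M_t=\frac12\int_0^t\nabla f(X_s)\cdot dB_s,\qquad\mathcal E=e^{M_T-\langle M\rangle_T/2}.$$
Then $\langle M\rangle_T\le L^2\rho^2/4=\mu^2$. Under $\mathbb Q=\mathcal E\cdot\mathbb P$, the law of $X_0$ is still $\pi$, and
$$X_t-X_0=B_t-\frac12\int_0^t\nabla f(X_s)\,ds$$
is a Brownian motion independent of $X_0$. Thus $X_T$ has law $\pi$ under $\mathbb P$ and law $\pi_\rho$ under $\mathbb Q$. It follows that
$$(\pi_\rho/\pi)(X_T)=\mathbb E[\mathcal E\mid X_T],$$
and Lemma 1(a) gives (3).

If $\pi(A)=\Phi(z)$, Lemma 1(b) gives
$$\pi_\rho(A)\le\mathbb E\big[e^{\mu G-\mu^2/2}1_{G>-z}\big]=\Phi(z+\mu).$$
Applying this to $A^c$ as well proves (4).

The total variation bound follows from $\max_z\{\Phi(z+\mu)-\Phi(z)\}=2\Phi(\mu/2)-1$. For the Rényi bounds, apply (3) to $\phi(h)=\pm h^q$ and $\phi(h)=\pm h^{1-q}$, with the sign of $q-1$. For $q=1$, use $h\log h$ and $-\log h$. In each case the resulting bound is $q\mu^2/2$. ∎

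### A.4 Proof of Theorem 2

Take $\rho=1$ and $L=\lambda$. Call a pair $(\nu,\nu')$ of laws on $\mathbb R^N$ *attainable* if it is a weak limit of pairs of images of $(\pi,\pi_\rho)$ under Borel maps $\mathbb R^d\to\mathbb R^N$. Here $d$, $\pi\in\mathcal P_d(\lambda)$ and the map may all vary along the sequence. Weak limits of attainable pairs are attainable.

Total variation and Rényi divergences decrease under maps and are weakly lower semicontinuous (van Erven and Harremoës, 2014). Their values at an attainable pair therefore bound our suprema from below.

Let $\mathcal S\subset[0,1]^2$ be the closure of the set of all pairs $(\pi(A),\pi_\rho(A))$. It contains $(\nu(B),\nu'(B))$ whenever $(\nu,\nu')$ is attainable and the boundary of $B$ is null for both laws.

**Step 1: a family of attainable pairs.** We show that Brownian motion in high dimension can imitate an Ornstein–Uhlenbeck transition with no loss in the Lipschitz constant.

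**Lemma 2.** *Let $k>0$ and $a=e^{-k^2/2}$. Let $\Gamma,\Xi$ be independent standard Gaussian vectors in $\mathbb R^N$, and put $\Gamma'=a\Gamma+\sqrt{1-a^2}\,\Xi$. If $F:\mathbb R^N\to\mathbb R$ is $(\lambda/k)$-Lipschitz, then the following pair is attainable:*
$$\nu(B)=\frac{\mathbb E[e^{-F(\Gamma)}1_B(\Gamma)]}{\mathbb Ee^{-F(\Gamma)}},\qquad\nu'(B)=\frac{\mathbb E[e^{-F(\Gamma)}1_B(\Gamma')]}{\mathbb Ee^{-F(\Gamma)}} .$$

*Proof.* By truncating $F$, multiplying it by a factor close to 1 and using dominated convergence, we may assume that $|F|\le m$ and that $F$ is $\ell$-Lipschitz with $\ell k<\lambda$. Choose $k'>k$ and $\lambda'$ such that $\ell k'<\lambda'<\lambda$.

Define the periodic map $Y:\mathbb R^{Nn}\to\mathbb R^N$ by
$$Y_i(x)=\sqrt{2/n}\,\sum_{l=1}^n\sin(kx_{il}),$$
and let $U$ be uniform on $[0,2\pi/k)^{Nn}$. Since $2\,\mathbb E[\sin(kU_{il})\sin(k(U_{il}+Z_{il}))]=a$, the central limit theorem gives
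$$(Y(U),Y(U+Z))\Rightarrow(\Gamma,\Gamma')\qquad(n\to\infty).\tag{11}$$

The rows of the Jacobian $\nabla Y$ have disjoint supports and squared norms $\frac{2k^2}n\sum_l\cos^2(kx_{il})$. By the law of large numbers, the periodic set $E=\{\|\nabla Y\|_{\rm op}\le k'\}$ satisfies $\mathbb P(U\in E)\to1$. Moreover, $\nabla Y$ is $k^2\sqrt{2/n}$-Lipschitz in operator norm.

For large $n$, the restriction of $F\circ Y$ to $E$ is $\lambda'$-Lipschitz. For two points at distance at least $2m/\lambda'$, this follows from $|F|\le m$. For closer points of $E$, it follows from the uniform bound $\|\nabla Y\|_{\rm op}\le k'+O(n^{-1/2})$ on the segment joining them.

Consider the truncated McShane extension
$$v(x)=\min\Big\{m,\ \inf_{x'\in E}\big[F(Y(x'))+\lambda'|x-x'|\big]\Big\}.$$
It is periodic and $\lambda'$-Lipschitz, satisfies $|v|\le m$, and equals $F\circ Y$ on $E$. For small $\epsilon$, the density $\pi\propto e^{-v(x)-\epsilon|x|}$ belongs to $\mathcal P_{Nn}(\lambda)$.

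As $\epsilon\to0$, the images of $\pi$ and $\pi_\rho$ under $Y$ converge to the laws of $Y(U)$ and $Y(U+Z)$ under the weight $e^{-v(U)}/\mathbb Ee^{-v(U)}$. As $n\to\infty$, these laws converge to $\nu$ and $\nu'$, by (11) and because $\mathbb P(U\in E)\to1$. ∎

Take $N=1$, $F(y)=\lambda y/k$, and the maximizing $k$ in the definition of $c_\star$. Then $\nu=\mathcal N(-\lambda/k,1)$ and $\nu'=\mathcal N(-a\lambda/k,1)$, whose means differ by $c_\star\lambda$. Hence
$$\sup\|\pi_\rho-\pi\|_{\rm TV}\ge2\Phi(c_\star\lambda/2)-1,\qquad\sup R_q(\pi_\rho\|\pi)\ge q\,c_\star^2\lambda^2/2 .\tag{12}$$

**Step 2: proof of (i).** Fix $z>\lambda$ and let $\gamma=z-\lambda$. We claim that $\mathcal S$ contains a point $(p,p')$ with
$$p\le e^{-z^2/2},\qquad p'\ge\tfrac13\,\bar\Phi(z-\lambda/2+1/\gamma).\tag{13}$$

For small $k$, set
$$w=\gamma/k,\qquad b=w+kz/2,\qquad N=\lfloor1/(2\bar\Phi(w))\rfloor .$$
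Apply Lemma 2 with $F(y)=(\lambda/k)(\max_iy_i-w)_+$, and take $B=\{\max_iy_i\ge b\}$. Write $M=\max_i\Gamma_i$. Since $\mathbb P(M>w)\le1/2$, we have $1/2\le\mathbb Ee^{-F(\Gamma)}\le1$.

Using $\bar\Phi(b)/\bar\Phi(w)\le e^{-w(b-w)}$, we obtain
$$\nu(B)\le2N\bar\Phi(b)\,e^{-\lambda z/2}\le e^{-\gamma z/2-\lambda z/2}=e^{-z^2/2}.$$

To bound $\nu'(B)$, restrict to the event $w-1/w\le M\le w$, on which $F(\Gamma)=0$. Keeping only the coordinate at which $\Gamma$ is largest gives
$$\nu'(B)\ge\mathbb P(w-1/w\le M\le w)\;\bar\Phi\Big(\frac{b-a(w-1/w)}{\sqrt{1-a^2}}\Big).$$
Let $k\to0$. Then $N\bar\Phi(w)\to1/2$ and $N\bar\Phi(w-1/w)\to e/2$. The first factor thus tends to $e^{-1/2}-e^{-e/2}>1/3$. Since $1-a\sim k^2/2$ and $\sqrt{1-a^2}\sim k$, the argument of $\bar\Phi$ tends to
$$\gamma/2+z/2+1/\gamma=z-\lambda/2+1/\gamma .$$
Compactness of $\mathcal S$ now gives (13).

As $x\to\infty$, both $\Phi^{-1}(e^{-x^2/2})$ and $\Phi^{-1}(\bar\Phi(x)/3)$ equal $-x+o(1)$. Letting $z\to\infty$ in (13) with $\lambda$ fixed gives $\sup\mathsf d\ge\lambda/2$. Together with Theorem 1, this proves (i).

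**Step 3: proof of (ii).** Now fix $0<z<\lambda$ and let $\gamma=\lambda-z$. Take
$$f(x)=\lambda(|x|-r)_+,\qquad r=(d-1)/\gamma ,$$
and let $X\sim\pi$. The density of $|X|-r$ is proportional to $(1+y/r)_+^{d-1}e^{-\lambda y_+}$. This function is dominated by $e^{\gamma y-\lambda y_+}$ and converges to it as $d\to\infty$. Hence
$$|X|-r\Rightarrow V=E_1/z-E_2/\gamma ,$$
where $E_1,E_2$ are independent standard exponential variables.

In law, $|X+Z|^2=(|X|+G)^2+\chi^2_{d-1}$, with $X$, $G$ and $\chi^2_{d-1}$ independent. Since $\chi_{d-1}^2/(2r)\to\gamma/2$ in probability,
$$|X+Z|-r\Rightarrow V+G+\gamma/2 .$$
Taking $B=(z/2,\infty)$, we find that $\mathcal S$ contains the point
$$p=(\gamma/\lambda)\,e^{-z^2/2},\qquad p'=\mathbb P(V+G>z-\lambda/2).\tag{14}$$

For $z=\lambda/4$ we have $\gamma=3z$ and $p=\frac34e^{-z^2/2}$. Markov's inequality gives
$$1-p'\le e^{-z^2}\,\mathbb Ee^{-z(V+G)}=\tfrac12\cdot\tfrac32\,e^{-z^2/2}.$$
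Thus $p'-p\ge1-\frac32e^{-\lambda^2/32}$. With (12), this proves (ii).

**Step 4: proof of (iii) for $\lambda\to\infty$.** The upper bound is (5). For $q>1$, Hölder's inequality gives
$$R_q(\pi_\rho\|\pi)\ge\frac q{q-1}\log\pi_\rho(A)-\log\pi(A).$$
Take $z=q\lambda/2$. If $q>2$, use (13). If $1<q<2$, use (14), where
$$p'\ge\mathbb P(V\ge0)\,\bar\Phi(z-\lambda/2)=(1-q/2)\,\bar\Phi(z-\lambda/2).$$
In both cases, $-\log p\ge q^2\lambda^2/8$ and $\log p'\ge-(1+o(1))(q-1)^2\lambda^2/8$. This gives the lower bound $(1-o(1))q\lambda^2/8$. The case $q=2$ follows because $R_q$ is nondecreasing in $q$.

For $q=1$, use (14) with $z=\lambda/2-\sqrt\lambda$, so that $p'\to1$. Conclude with
$$R_1(\pi_\rho\|\pi)\ge-\pi_\rho(A)\log\pi(A)-\log2 .$$

**Step 5: proof of (iii) for $\lambda\to0$.** The lower bound is (12). Let $g=\sqrt\pi$. Jensen's inequality and (9) give
$$P_1g\le\sqrt{\pi_\rho}\le e^{\lambda^2/4}P_1g .$$
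By Plancherel's identity, $\|P_1g-g\|_2\le c_\star\|\nabla g\|_2\le c_\star\lambda/2$. Hence
$$\|\sqrt{\pi_\rho}-\sqrt\pi\|_2\le c_\star\lambda/2+e^{\lambda^2/4}-1 .$$

Let $\phi_q(h)=(h^q-1-q(h-1))/(q(q-1))$ for $q>1$, and $\phi_1(h)=h\log h-h+1$. A Taylor expansion at 1, together with the behavior at $0$ and $\infty$, gives
$$\phi_q(h)\le2(\sqrt h-1)^2+C_q\big(|h-1|^3+|h-1|^{q+3}\big)\qquad(h>0).$$
The last term is convex in $h$. By (3), its $\pi$-integral at $h=\pi_\rho/\pi$ is $O(\lambda^3)$, uniformly in $d$ and $\pi$. Therefore
$$R_q(\pi_\rho\|\pi)\le q\int\phi_q(\pi_\rho/\pi)\,\pi\le q\,c_\star^2\lambda^2/2+O(\lambda^3).\qquad∎$$

### A.5 Proof of Theorem 3

Put $t_j=\rho_j^2$ and $D=\sum_j(f_j-P_{t_j}f_j)$. By (9),
$$\pi_{\boldsymbol\rho}\propto e^{D+r}\,\pi\quad\text{for a function } r \text{ with}\quad0\le r\le\tfrac12\sum_jL_j^2t_j\le2\sigma^2 .\tag{15}$$
Since $|f_j-P_{t_j}f_j|\le L_j\rho_j\sqrt d$, the function $D$ is bounded and $\pi_{\boldsymbol\rho}$ is well defined. Below, $c$ and $C$ are positive universal constants that may change from line to line.

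**Step 1: decomposition of $D$.** We show that, for smooth potentials,
$$D=W+\mathcal R,\qquad|\mathcal R|\le\eta,\qquad W(X_0)\preceq\sigma G\quad\text{when }X_0\sim\pi .\tag{16}$$
The argument uses the forward–backward martingale decomposition of Lyons and Zheng (1988).

Let $Q_t$ be the semigroup of (10), let $I=\{j:L\rho_j/2\le\sqrt d\}$, and set
$$W=\sum_{j\in I}(f_j-Q_{t_j}f_j).$$
From any starting point, $|X_t-X_0-B_t|\le Lt/2$. Hence $|Q_{t_j}f_j-P_{t_j}f_j|\le L_jLt_j/2$. For $j\notin I$, we use $|f_j-P_{t_j}f_j|\le L_j\rho_j\sqrt d$. Summing gives $|D-W|\le\eta$.

Fix $T\ge\max_jt_j$. By reversibility, $\tilde X_s=X_{T-s}$ solves (10) with a Brownian motion $\tilde B$ in its own filtration. Apply Itô's formula to $f_j(X)$ on $[0,t_j]$ and to $f_j(\tilde X)$ on $[T-t_j,T]$. The two drift integrals coincide, so subtraction gives
$$2\big(f_j(X_0)-f_j(X_{t_j})\big)=\int_{T-t_j}^T\nabla f_j(\tilde X_s)\cdot d\tilde B_s-\int_0^{t_j}\nabla f_j(X_s)\cdot dB_s .$$
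The last integral has mean zero given $X_0$. Thus $W(X_0)=\mathbb E[M_T\mid X_0]$, where
$$M_t=\frac12\int_0^t\sum_{j\in I}1_{s>T-t_j}\nabla f_j(\tilde X_s)\cdot d\tilde B_s .$$
We have $\langle M\rangle_T\le\frac14\sum_{i,j}L_iL_j\min\{t_i,t_j\}=\sigma^2$, so Lemma 1(a) proves (16).

**Step 2: upper bounds.** Let $\pi(A)=\Phi(z)$ and $\pi_{\boldsymbol\rho}(A)=\Phi(z')$. Integrate
$$e^W1_A\le(e^W-e^{-\sigma z})_++e^{-\sigma z}1_A$$
and use (16), noting that $w\mapsto(e^w-e^{-\sigma z})_+$ is convex. This gives
$$\int_Ae^W\pi\le e^{\sigma^2/2}\,\Phi(z+\sigma).$$
By Lemma 1(b), $\int_{A^c}W\pi=-\int_AW\pi\ge-\sigma\varphi(z)$. Jensen's inequality and the concavity of $\log\Phi$ then give
$$\int_{A^c}e^W\pi\ge\Phi(-z)\,e^{-\sigma\varphi(z)/\Phi(-z)}\ge\Phi(-z-\sigma).$$

Let $\Lambda=\log(\Phi/\bar\Phi)$. The oscillation of $\mathcal R+r$ is at most $2\eta+2\sigma^2$. Hence (15) yields
$$\Lambda(z')\le\Lambda(z+\sigma)+\tfrac52\sigma^2+2\eta\le\Lambda(z+\sigma)+3\delta .$$
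Moreover,
$$\Lambda'(x)\ge\frac{\varphi(|x|)}{\bar\Phi(|x|)}=\mathbb E\big[G\mid G>|x|\big]\ge\max\{3/4,|x|\}.\tag{17}$$
So $\Lambda$ increases by at least $\max\{3s/4,s^2/4\}$ on any interval of length $s$. It follows that $z'-z-\sigma\le4\min\{\delta,\sqrt\delta\}$. Applying this to $A^c$ as well proves (6).

Since $\|\pi_{\boldsymbol\rho}-\pi\|_{\rm TV}\le\mathsf d(\pi,\pi_{\boldsymbol\rho})/\sqrt{2\pi}$, the upper bound in (7) follows when $\sigma+\eta\le1$. Otherwise it is trivial.

**Step 3: reduction of the lower bound.** Let $\tau=\sigma+\eta$. Multiplying all the $L_j$ by a factor in $(0,1]$ shrinks the class of potentials and decreases $\tau$ continuously to 0. It is therefore enough to prove a lower bound $c\tau$ when $\tau$ is below a universal constant $\tau_0\le1$.

For smooth potentials, $|D|+r\le|W|+2\tau$. Applying (16) to the convex function $w\mapsto(|w|+2\tau)^2e^{|w|+2\tau}$, we get
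$$\int|e^{D+r}-1-D|\,\pi\le2\sigma^2+\frac12\int(D+r)^2e^{|D|+r}\,\pi\le C\tau^2 .$$
This extends to Lipschitz potentials by regularization. For small $\tau_0$, the normalizing constant $\int e^{D+r}\pi$ is at most 2. Hence
$$\|\pi_{\boldsymbol\rho}-\pi\|_{\rm TV}\ge\tfrac14\operatorname{dev}(D)-C\tau^2,\qquad\operatorname{dev}(D)=\inf_{y\in\mathbb R}\int|D-y|\,\pi .\tag{18}$$
It remains to construct, in the given dimension, one example with $\operatorname{dev}(D)\ge c\eta$ and one with $\operatorname{dev}(D)\ge c\sigma$.

**Step 4: the term $\eta$.** Take $f_j=L_ju_\epsilon$, where $0<\epsilon<1$ and
$$u_\epsilon(x)=\min\big\{|x|,\ \epsilon|x|+(d/L)\log(1/\epsilon)\big\}.$$
Let $X$ have density proportional to $e^{-L|x|}$. Then $\pi$ is proportional to the maximum of the densities of $X$ and $X/\epsilon$. The integral of their minimum tends to 0 with $\epsilon$. So $\pi$ is within $o(1)$, in total variation, of their equal mixture.

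The function $D$ is bounded uniformly in $\epsilon$. For fixed $x\ne0$, dominated convergence gives
$$D(x)\to-\sum_jL_j\big(\mathbb E|x+\rho_jZ|-|x|\big),\qquad D(x/\epsilon)\to0 .$$
The infimum in (18) can be restricted to $|y|\le\sup|D|$. The triangle inequality then gives
$$\liminf_{\epsilon\to0}\operatorname{dev}(D)\ge\frac12\sum_jL_j\big(\mathbb E|X+\rho_jZ|-\mathbb E|X|\big).$$

The identity $\int_0^\infty s^{-1/2}e^{-|x|^2/(2s)-L^2s/2}\,ds\propto e^{-L|x|}$ shows that $X$ is a centered isotropic Gaussian vector with a random variance $V$. This variance has a gamma law with mean $(d+1)/L^2$. Since $s\mapsto\sqrt{s+\rho_j^2}-\sqrt s$ is convex and $\mathbb E|Z|\ge\sqrt{d/2}$,
$$\begin{aligned}\mathbb E|X+\rho_jZ|-\mathbb E|X|&=\mathbb E|Z|\;\mathbb E\Big[\sqrt{V+\rho_j^2}-\sqrt V\Big]\\&\ge\frac{\sqrt{d/2}\;\rho_j^2}{2\sqrt{2d/L^2+\rho_j^2}}\ge c\,\rho_j\min\{L\rho_j/2,\sqrt d\}.\end{aligned}$$
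Thus $\operatorname{dev}(D)\ge c\eta$ for small $\epsilon$.

**Step 5: the term $\sigma$.** Assume $\sigma>0$. For $b\in\mathbb Z$, let
$$k_b=4^b,\qquad I_b=\{j:1\le k_b\rho_j<4\},\qquad s_b=\frac1{2k_b}\sum_{j\in I_b}L_j .$$
The definition of $\sigma$ gives
$$\sum_bs_b^2\le\sigma^2\le16\sum_{b,b'}4^{-|b-b'|}s_bs_{b'}\le27\sum_bs_b^2 .\tag{19}$$

For $0<\epsilon\le1/2$ and $j\in I_b$, take
$$f_j(x)=\frac{L_j}{2k_b}\cos(k_bx_1)+\epsilon L_j|x| .$$
If $\rho_j=0$, omit the cosine. Then $f=S(x_1)+\epsilon L|x|$ with $S(t)=\sum_bs_b\cos(k_bt)$. As $\epsilon\to0$, the function $D$ converges uniformly to $H(x_1)$, where
$$H(t)=\sum_bh_b\cos(k_bt),\qquad h_b=\sum_{j\in I_b}\frac{L_j}{2k_b}\big(1-e^{-k_b^2\rho_j^2/2}\big)\ge\frac{s_b}3 .$$

Let $m$ be the uniform law on a common period of these cosines, and take norms in $L^p(m)$. Zygmund's inequality for lacunary series (Zygmund, 1959, Chapter V, §8) states that $\|u\|_p\le C\sqrt p\,\|u\|_2$ for every $p\ge2$ and every linear combination $u$ of them.

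By (19), $\|S\|_2\le1$, so $\int e^{\pm S}dm\le C$. For any constant $y$, we have $\|H-y\|_2^2=\|H\|_2^2+y^2$, so $\|H-y\|_4\le C\|H-y\|_2$. Hölder's inequality and (19) then give
$$\|H-y\|_{1/2}\ge c\|H-y\|_2\ge c\sigma .$$
By the Cauchy–Schwarz inequality,
$$\frac{\int|H-y|\,e^{-S}dm}{\int e^{-S}dm}\ge\frac{\|H-y\|_{1/2}}{\int e^Sdm\,\int e^{-S}dm}\ge c\sigma .$$
The fact on periodic potentials in Section A.1 now gives $\operatorname{dev}(D)\ge c\sigma$ for small $\epsilon$.

By (18), the better of the two examples has bias at least $c\tau-C\tau^2$. This proves the lower bound in (7). ∎

### A.6 Proof of Corollary 2

Here $\sigma=\lambda/2$ and $\delta\le3\lambda^2/4$, so the upper bound follows from (6).

For the lower bound, let $\pi\propto e^{-f}$ belong to $\mathcal P_d(L)$ and take $f_j=(L_j/L)f$. Both $\pi_{\boldsymbol\rho}$ and the singly smoothed density $\pi_\rho$ have the form (15), with the same $D$. The log-odds of any event under these two laws therefore differ by at most $4\sigma^2=\lambda^2$. By (17), $\mathsf d(\pi_\rho,\pi_{\boldsymbol\rho})\le\frac43\lambda^2$. The triangle inequality and Theorem 2(i) conclude the proof. ∎
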